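\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Optimal multiplicative recurrence of M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and T\'afula determined when the values of $(an+b)/(cn+d)$ form a set of multiplicative recurrence. In every recurrent case, we determine how often recurrence must occur. For sets of measure at least $1/k$, the least possible lower asymptotic density of return times is $A^{-(1+o(1))k}$, where $A$ is an explicit constant depending on the transformation. The same holds for $k$-colorings. The previous general lower bound was of tower type.
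\end{abstract}

\maketitle

\section{Introduction}

Every recurrence theorem raises a quantitative question: how frequently must a set of given measure return to itself? We answer this question, with the sharp constant in the exponent, for multiplicative actions along a M\"obius transformation.

\begin{definition}[Multiplicative recurrence]
A \textit{multiplicative system} is a probability space $(X,\mathcal B,\mu)$ with measure-preserving maps $(T_n)_{n\in\N}$ satisfying $T_{mn}=T_m\circ T_n$. We call $R\subseteq\mathbb Q_{>0}\setminus\{1\}$ \textit{multiplicatively recurrent} if, in every such system, each set $B$ of positive measure has $\mu(T_m^{-1}B\cap T_n^{-1}B)>0$ for some $m/n\in R$.
\end{definition}

For $a,c\in\N$ and $b,d\in\Z$, let $R_{a,b,c,d}$ consist of the positive values of $(an+b)/(cn+d)$, $n\in\N$, other than $1$. After work of Donoso, Le, Moreira and Sun \cite{DLMS} and of Charamaras, Mountakis and Tsinas \cite{CMT}, Leung and T\'afula \cite[Theorem 1.1]{LT} proved that a non-empty $R_{a,b,c,d}$ is multiplicatively recurrent exactly when $a=c$ and $a\mid\operatorname{lcm}(b,d)$. They obtained the same criterion for finite colorings. On cancelling a common factor, the recurrent transformations are therefore the maps $(an+b)/(an+d)$ with
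\begin{equation}\label{eq:hyp}
b\neq d,\qquad \gcd(a,b,d)=1,\qquad a\mid bd.
\end{equation}

\begin{definition}[Return times]
The set of \textit{return times} of $B\in\mathcal B$ is\footnote{The finitely many $n$ with $an+b\leq0$ or $an+d\leq 0$ are omitted throughout.}
\[
\mathcal N(B):=\{n\in\N\,:\,\mu(T_{an+b}^{-1}B\cap T_{an+d}^{-1}B)>0\}.
\]
\end{definition}

The proof in \cite{LT} constructs large cliques in the graph joining two integers when their ratio lies in $R_{a,b,a,d}$. As remarked there, it shows that $\mathcal N(B)$ has positive lower density. For $\mu(B)\geq1/k$, the resulting bound is the reciprocal of a tower of exponentials of height proportional to $k$. For the single transformation $(n+1)/n$, Heath-Brown \cite{HB} had found $k$-cliques of integers of size $\exp(O(k^3\log k))$, which lead to a density of $\exp(-O(k^3\log k))$.

We show that the true density is exponential in $k$, and that the base is
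\[
A=A(a,b,d):=\begin{cases}
a&\text{if }a\geq2,\\[2pt]
\displaystyle\max_{p\text{ prime}}\ p^{1/((p-1)p^{v_p(b-d)})}&\text{if }a=1.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $a\in\N$ and $b,d\in\Z$ satisfy \eqref{eq:hyp}. There is a constant $C=C(a,b,d)$ such that the following hold for every integer $k\geq3$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every multiplicative system, every $B\in\mathcal B$ with $\mu(B)\geq1/k$ and every $N\geq N_0(a,b,d,k)$, we have
\[
\frac1N\sum_{n\leq N}\mu(T_{an+b}^{-1}B\cap T_{an+d}^{-1}B)\geq A^{-k\left(1+C\frac{\log\log k}{\log k}\right)}.
\]
\item Some multiplicative system contains a set $B$ with $\mu(B)\geq1/k$ and
\[
\overline d(\mathcal N(B))\leq k^CA^{-k}.
\]
\end{enumerate}
In particular, taking the infimum over all systems, we have
\[
\inf_{\mu(B)\geq1/k}\underline d(\mathcal N(B))=A^{-(1+o(1))k}\qquad\text{as }k\to\infty.
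\]
\end{theorem}

For example, the transformations
\[
\frac{n+1}{n},\qquad\frac{n+2}{n},\qquad\frac{n+6}{n},\qquad\frac{6n+3}{6n+2}
\]
have $A=2$, $\sqrt3$, $\sqrt[4]5$ and $6$, respectively. Part (i) contains the sufficiency part of \cite[Theorem 1.1]{LT}, of which it gives an independent proof. The coloring statement becomes sharp in the same way.

\begin{corollary}\label{cor:color}
Assume \eqref{eq:hyp}. For a coloring $\chi:\N\to\{1,\ldots,k\}$, let $\mathcal N(\chi)$ be the set of $n$ such that $(an+b)/(an+d)$ is a ratio of two integers of the same color. Then
\[
\inf_\chi\underline d(\mathcal N(\chi))=A^{-(1+o(1))k}\qquad\text{as }k\to\infty.
\]
\end{corollary}

Klurman and Mangerel \cite{KM} proved that $\liminf|f(n+1)-f(n)|=0$ for completely multiplicative $f:\N\to\mathbb S^1$. This was extended to the transformations \eqref{eq:hyp} in \cite{CMT} and to several functions in \cite[Theorem 1.2]{LT}, and Leung \cite{Leung} has since described the limit sets. Theorem \ref{thm:main} replaces the tower-type density in \cite[Theorem 1.2]{LT} by a single exponential.

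\begin{corollary}\label{cor:dio}
Assume \eqref{eq:hyp}. Let $0<\varepsilon\leq1$ and let $f_1,\ldots,f_r:\N\to\mathbb S^1$ be completely multiplicative. The integers $n$ with $\max_j|f_j(an+b)-f_j(an+d)|<\varepsilon$ have lower asymptotic density at least $A^{-(1+o(1))(2\pi/\varepsilon)^r}$, where $o(1)\to0$ as $(2\pi/\varepsilon)^r\to\infty$.
\end{corollary}

\noindent\textit{Remark.} The threshold $N_0$ supplied by our proof is very large. We do not determine the size of the \emph{least} return time.

\medskip
The lower bound is proved in three steps. In Section \ref{sec:dec}, we show that the shift $h=|b-d|$ may be replaced by $hp$ for a typical prime $p$. In Section \ref{sec:trans}, we use this to transfer the problem to a graph defined over the $p$-adic integers, which is a tensor product of complete graphs. In Section \ref{sec:prod}, we show that a nearly independent set in such a graph is locally controlled by one coordinate, and we bound its density by a packing argument. The constant $A$ records which coordinate is the most expensive to move along.

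\medskip
\noindent\textit{Notation.} We write $\underline d$ and $\overline d$ for lower and upper asymptotic density, $v_p$ for the $p$-adic valuation, $\varphi$ for Euler's function and $\omega(n)$ for the number of distinct prime factors of $n$. An integer is \textit{$w$-smooth} if it has no prime factor exceeding $w$. We put $e(t):=e^{2\pi it}$, and $\|M\|$ is the operator norm of a matrix $M$. Implied constants may depend on $a,b,d$, and other dependence is shown by subscripts.

\section{Proof of Theorem \ref{thm:main}: Upper bound}\label{sec:upper}

This section contains the constructions for part (ii). The first combines two colorings used for non-recurrent transformations in \cite[Proposition 3.3]{DLMS} and \cite[Section 2]{LT}. The second uses all the primes dividing $a$ at once.

Note that by \eqref{eq:hyp}, each prime $p\mid a$ divides exactly one of $b$ and $d$, and $p^{v_p(a)}$ divides the same one. In particular, $\gcd(a,b-d)=1$.

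\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By enlarging $C$, we may assume that $k$ is large.

Suppose that $a=1$. Let $p$ attain the maximum defining $A$, and put $e:=v_p(b-d)$ and $J:=\lfloor k/\varphi(p^{e+1})\rfloor$. On the group $\Z/J\Z\times(\Z/p^{e+1}\Z)^\times$, let $T_n$ be translation by $(v_p(n),n/p^{v_p(n)})$. Let $B$ be a single point, so that $\mu(B)\geq1/k$.

Take $n\in\mathcal N(B)$ and put $r:=(n+b)/(n+d)$. Then $J\mid v_p(r)$. If $v_p(r)=0$, then also $v_p(r-1)\geq e+1$, which is impossible since $r-1=(b-d)/(n+d)$. Hence $p^J$ divides $n+b$ or $n+d$, and
\[
\overline d(\mathcal N(B))\leq2p^{-J}\leq2pA^{-k}.
\]

Suppose next that $a\geq2$. Consider the completely additive function
\[
\lambda(n):=\frac1{\log a}\bigg(\sum_{p\mid\gcd(a,b)}v_p(n)\log p-\sum_{p\mid\gcd(a,d)}v_p(n)\log p\bigg).
\]
Let $T_n$ be translation by $\lambda(n)$ on $\mathbb R/k\Z$, and let $B:=[0,1)$. If $s$ is the largest divisor of $(an+b)(an+d)$ composed of primes dividing $a$, then $a\mid s$ and
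\[
\lambda(an+b)-\lambda(an+d)=\frac{\log s}{\log a}\geq1.
\]
For $n\in\mathcal N(B)$, this number is at distance less than $1$ from $k\Z$, so $s>a^{k-1}$. Thus $s$ has a divisor $s'\in(a^{k-1},a^k]$. There are $O(k^{\omega(a)})$ possibilities for $s'$, and each divides $(an+b)(an+d)$ for a set of $n$ of density at most $a/s'$. Therefore $\overline d(\mathcal N(B))\ll k^{\omega(a)}a^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Decoupling}\label{sec:dec}

Here and in the next section, $h\in\N$ is fixed and $B$ is a measurable set in an arbitrary multiplicative system. Put $F_n:=1_B\circ T_n\in L^2(\mu)$. Since $F_{nq}=F_n\circ T_q$, the number
\[
\Phi(m/n):=\langle F_m,F_n\rangle=\mu(T_m^{-1}B\cap T_n^{-1}B)\in[0,1]
\]
depends only on $m/n$. Fix a smooth function $\psi$ with $1_{[1/3,3]}\leq\psi\leq1_{[1/4,4]}$. Given a residue class $n_0\Mod Q$ and a scale $Y\geq1$, define
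\[
C_m:=\sum_{n\equiv mn_0\Mod Q}\frac1n\,\psi\Big(\frac n{mY}\Big)\Phi\Big(\frac{n+hm}n\Big),
\]
so that $0\leq C_m\ll1$. For a large parameter $z$, let
\[
P:=\exp(\log^2z),\qquad\cP:=\{p\text{ prime}:z^3<p\leq P\},\qquad L:=\sum_{p\in\cP}\frac1p\sim\log\log z.
\]
In these two sections, $o(1)$ denotes a quantity $\mathcal E$ with $\lim_{z\to\infty}\limsup_{Y\to\infty}\sup_\Phi|\mathcal E|=0$, all other parameters being fixed.

\begin{proposition}\label{prop:dec}
We have
\[
\frac1L\sum_{p\in\cP}\frac{|C_1-C_p|}p=o(1).
\]
\end{proposition}

Comparisons of this kind were introduced by Tao \cite{Tao}, with a logarithmic average over $Y$. Helfgott and Radziwi\l\l{} \cite{HR} and Pilatte \cite{Pil} obtained them from traces of a centered divisibility operator, as we shall. To keep $Y$ fixed, we multiply by an auxiliary divisor and reweight the integers by their number of prime factors. This device comes from the proof of the two-point Chowla conjecture with ordinary averages in \cite{OAI}.

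The correlation theorems of \cite{OAI} concern non-pretentious functions, whereas we need a statement that is uniform over all systems. We therefore give a complete proof. Our auxiliary divisors have so many prime factors that they are spread out modulo every $p\in\cP$, and this makes the trace estimate short.

Fix $K\geq100$, and let $z$ be large in terms of $K,Q,h$. Let $\cR$ be the set of primes in $(P,P^K]$. In this section, $q,s,u$ denote squarefree products of primes in $\cR$, and $s(x)$ is the product of the primes in $\cR$ that divide $x$. Put
\[
Z:=\prod_{r\in\cR}\Big(1+\frac zr\Big)=\sum_q\frac{z^{\omega(q)}}q,\qquad W(x):=\frac{(1+z)^{\omega(s(x))}}Z.
\]
The periodic function $W$ has mean value $1$.

\begin{definition}[Good pair]
Let $C_0$ be a large absolute constant. We call $s$ \textit{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item each interval $(2^i,2^{i+1}]$ contains at most $C_0z/\log P$ prime factors of $s$;
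\item for all $p\in\cP$ and $c\in\Z$, at most $\sqrt z$ pairs $r<r'$ of prime factors of $s$ satisfy $rr'\equiv c\Mod p$.
\end{enumerate}
A pair $(s,q)$ is \textit{good} if $s$ is regular, $q\mid s$ and $2\leq\omega(s/q)\leq2\log K$.
\end{definition}

\begin{lemma}\label{lem:good}
Choose $q$ with probability $z^{\omega(q)}/(qZ)$, and independently choose $n$ uniformly modulo $\prod_{r\in\cR}r$. Then $(s(qn),q)$ is good with probability $1-O(1/\log K)$.
\end{lemma}

\begin{proof}
Write $s=s(qn)$. The primes $r\in\cR$ behave independently. Each divides $s$ with probability $(z+1)/(r+z)$, and divides $s/q$ with probability $1/(r+z)$. As $z\to\infty$, the mean of $\omega(s/q)$ tends to $\log K$, and its variance is at most its mean. By Chebyshev's inequality, the condition on $\omega(s/q)$ fails with probability $O(1/\log K)$.

It remains to show that $s$ is regular with probability tending to $1$. If independent events have probabilities summing to $\nu$, then at least $m$ of them occur with probability at most $\nu^m/m!\leq(e\nu/m)^m$. The expected number of prime factors of $s$ in a dyadic interval is $O(z/\log P)$. Hence, for $C_0$ large, (R1) fails with probability $O(K(\log P)e^{-z/\log P})$.

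For $p\in\cP$ and $c\in\Z$, the expected number of prime factors $r\equiv c\Mod p$ of $s$ is at most
\[
(z+1)\Big(\frac1P+\frac{1+K\log P}p\Big)\ll_Kz^{-2}\log^2z.
\]
Consequently, the expected number of pairs in (R2) is $O_K(z^{-1}\log^2z)$. Both expectations are at most $1$. Put $m:=\lceil\log P\rceil$. Outside an event of probability at most $2P^2/m!\to0$, there is no choice of $p$ and $c$ for which $s$ has $m$ prime factors congruent to $c$, or $m$ disjoint pairs of prime factors with product congruent to $c$. In that case, a maximal disjoint family of pairs in (R2) covers fewer than $2m$ primes, and each prime lies in fewer than $m$ pairs. So there are at most $2m^2\leq\sqrt z$ pairs.
\end{proof}

Put $\pi(s,q):=z^{\omega(q)}/(1+z)^{\omega(s)}$ if $(s,q)$ is good, and $\pi(s,q):=0$ otherwise.

\begin{lemma}\label{lem:spread}
Every regular $s$ satisfies $\log s\ll_Kz\log P$. Moreover, for all $s$ and all $t>0$, $p\in\cP$ and $c\in\Z$, we have
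\[
\sum_{t\leq q\leq16t}\pi(s,q)\ll_K\frac1{\log P},\qquad\sum_{q\equiv c\Mod p}\pi(s,q)\ll_Kz^{-3/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is regular. By (R1), we have $\omega(s)\ll Kz$. This gives the first claim, and also
\[
\sum_{u\mid s}z^{-\omega(u)}=(1+1/z)^{\omega(s)}\ll_K1.
\]
Note that $\pi(s,q)\leq z^{-\omega(s/q)}$. In the first sum, write $s/q=ur$ with $r$ prime. Given $u$, there are $O(z/\log P)$ choices of $r$ by (R1), each of weight at most $z^{-\omega(u)-1}$. In the second sum, write $s/q=urr'$ with $r<r'$ prime. Given $u$, there are at most $\sqrt z$ choices of $(r,r')$ by (R2), each of weight at most $z^{-\omega(u)-2}$. Summing over $u$ proves both bounds.
\end{proof}

Fix an integer $H$ with $H\geq zhPs$ for every regular $s$, and with $\log H\ll_Kz\log P$. Let $\sigma_p\in\{\pm1\}$ for $p\in\cP$. For $t>0$ and $x\in\Z$, let $M_{t,x}$ be the symmetric $H\times H$ matrix with zero diagonal whose entry at $i<j$ is
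\[
\sum_{p,q}\sigma_p\Big(1_{p\mid x+i}-\frac1p\Big)1_{x+i\equiv pqn_0\Mod Q}\,\psi\Big(\frac t{pq}\Big)\frac{z^{\omega(q)}}{Z\sqrt{W(x+i)W(x+j)}}.
\]
The sum is over $p\in\cP$ and $q$ such that $j-i=hpq$ and both $(s(x+i),q)$ and $(s(x+j),q)$ are good. The matrix is periodic in $x$.

\begin{lemma}\label{lem:trace}
For every $t>0$, the mean value of $\|M_{t,x}\|$, as $x$ runs over any residue class modulo $Q\prod_{r\in\cR}r$, is $O_K(\sqrt L/\log P)$.
\end{lemma}

\begin{proof}
Write $\E$ for this mean value. The numbers $s(x+i)$ are constant on the class, while the residues of $x$ modulo the primes in $\cP$ are independent and uniform. Let $\ell$ be an even integer with $\log H\leq\ell\leq\log H+2$. Since $z$ is large,
\begin{equation}\label{eq:ell}
\ell z^{-3}\leq\ell z^{-3/2}\log P\leq1.
\end{equation}

Expand $\operatorname{tr}M_{t,x}^\ell$ over closed walks $i_1,\ldots,i_{\ell+1}=i_1$, whose steps are $i_{\nu+1}-i_\nu=\pm hp_\nu q_\nu$. Each vertex is an endpoint of two consecutive steps, so the square roots combine. The term of a walk is thus the product of
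\[
\prod_{\nu=1}^\ell\pi(s(x+i_\nu),q_\nu)\,1_{t/(4p_\nu)\leq q_\nu\leq4t/p_\nu}
\qquad\text{and}\qquad
\Pi:=\prod_{\nu=1}^\ell\Big(1_{p_\nu\mid x+i_\nu}-\frac1{p_\nu}\Big)
\]
with a factor of modulus at most $1$. Only $\Pi$ varies with $x$. If some prime occurs exactly once among the $p_\nu$, then $\E\,\Pi=0$. We may therefore restrict to walks with at most $\ell/2$ distinct primes, and for these we use
\begin{equation}\label{eq:expand}
|\E\,\Pi|\leq\sum_{I\subseteq\{1,\ldots,\ell\}}\mathbb P\big(p_\nu\mid x+i_\nu\text{ for all }\nu\in I\big)\prod_{\nu\notin I}\frac1{p_\nu}.
\end{equation}

Call an index $\nu$ \textit{tied} if $\nu\in I$ and $p_\nu=p_{\nu^*}$ for some $\nu^*\in I$ with $\nu^*<\nu$; we take the least such $\nu^*$. The summand in \eqref{eq:expand} vanishes unless $i_\nu\equiv i_{\nu^*}\Mod{p_\nu}$ for every tied $\nu$. In that case it equals the product of $1/p_\nu$ over the untied $\nu$. Every index has one of four types:
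\begin{enumerate}[label=(\alph*)]
\item $p_\nu$ has not occurred earlier, so that $\nu$ is untied;
\item $p_\nu$ has occurred earlier and $\nu$ is untied;
\item $\nu$ is tied and $p_\nu=p_{\nu-1}$;
\item $\nu$ is tied and $p_\nu\neq p_{\nu-1}$.
\end{enumerate}
For an index of type (d), we have $\nu^*\leq\nu-2$ and $p_\nu\nmid hp_{\nu-1}$. Once $q_1,\ldots,q_{\nu-2}$ are known, the congruence
\[
i_{\nu-1}\pm hp_{\nu-1}q_{\nu-1}\equiv i_{\nu^*}\Mod{p_\nu}
\]
confines $q_{\nu-1}$ to one class modulo $p_\nu$.

Fix $i_1$, the signs of the steps, the set $I$ and the types, in at most $16^\ell H$ ways. As all terms are now non-negative, we drop the conditions that the walk closes and stays in $[1,H]$. For fixed primes, sum over $q_\ell,q_{\ell-1},\ldots,q_1$ in this order. By Lemma \ref{lem:spread}, the sum over $q_{\nu-1}$ is $O_K(z^{-3/2})$ if $\nu$ has type (d), and every other sum is $O_K(1/\log P)$. The result is at most $O_K(1/\log P)^\ell$, multiplied by $z^{-3/2}\log P$ for each index of type (d).

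Now sum over the primes. Including this last saving, an index of type (a), (b), (c) or (d) contributes at most
\[
L,\qquad\ell z^{-3},\qquad1,\qquad\ell z^{-3/2}\log P,
\]
respectively. At most $\ell/2$ indices have type (a), so \eqref{eq:ell} gives
\[
\E\|M_{t,x}\|^\ell\leq\E\operatorname{tr}M_{t,x}^\ell\leq H\cdot O_K\big(\sqrt L/\log P\big)^\ell.
\]
Since $H^{1/\ell}\leq e$, H\"older's inequality completes the proof.
\end{proof}

We can now compare the two shifts.

\begin{proof}[Proof of Proposition \ref{prop:dec}]
It suffices to bound $\Sigma:=\sum_{p\in\cP}\sigma_p(C_1-C_p)/p$ for each of the finitely many choices of signs. Let $o_Y(1)$ denote a quantity tending to $0$ as $Y\to\infty$, uniformly in $\Phi$, with $z$ and $K$ fixed. If $g(t,x)$ is periodic in $x$, and piecewise continuous and compactly supported in $t\in(0,\infty)$, then
\begin{equation}\label{eq:riemann}
\sum_{x\geq1}\frac{g(x/Y,x)}x=\int_0^\infty\E_x\,g(t,x)\,\frac{dt}t+o_Y(1),
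\end{equation}
where $\E_x$ is the mean over a period.

Replacing $n$ by $n/p$ in $C_1$, we obtain
\[
\frac{C_1-C_p}p=\sum_{n\equiv pn_0\Mod Q}\frac{1_{p\mid n}-1/p}n\,\psi\Big(\frac n{pY}\Big)\Phi\Big(\frac{n+hp}n\Big).
\]
We multiply by $1=\sum_qz^{\omega(q)}/(qZ)$ and put $y=qn$. This gives
\[
\Sigma=\sum_{p\in\cP}\sigma_p\sum_q\frac{z^{\omega(q)}}Z\sum_{\substack{y\equiv pqn_0\Mod Q\\q\mid y}}\frac{1_{p\mid y}-1/p}y\,\psi\Big(\frac y{pqY}\Big)\langle F_y,F_{y+hpq}\rangle.
\]
The function $|1_{p\mid n}-1/p|$ has mean at most $2/p$ and is independent of the residues of $n$ modulo the primes in $\cR$. By \eqref{eq:riemann}, the terms of $\Sigma$ have total absolute value $O(L)+o_Y(1)$. By Lemma \ref{lem:good}, applied to $n$ and to $n+hp$, the terms for which $(s(y),q)$ or $(s(y+hpq),q)$ is not good contribute $O(L/\log K)+o_Y(1)$.

In the remaining terms $hpq\leq H/z$, so we may insert the factor $1-hpq/H$ at a cost of $O(L/z)+o_Y(1)$. There are exactly $H-hpq$ integers $x$ for which both $y$ and $y+hpq$ lie in $[x+1,x+H]$. Replacing $y$ by such an $x$ in the smooth factor $\psi(y/(pqY))/y$ costs $o_Y(1)$ in total. Therefore
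\begin{align*}
\Sigma=\frac1{2H}\sum_{x\geq1}\frac1x\sum_{i,j=1}^HM_{x/Y,x}(i,j)\Big\langle\sqrt{W(x+i)}\,F_{x+i},\sqrt{W(x+j)}\,F_{x+j}\Big\rangle&\\
{}+O\Big(\frac L{\log K}\Big)+o_Y(1)&.
\end{align*}

By the definition of a good pair, the $i$-th row and column of $M_{t,x}$ vanish unless $t/s(x+i)$ lies in $\mathcal T:=[P^{-2K\log K}/4,\,4P]$. Also, $|\sum_{i,j}M(i,j)\langle U_i,U_j\rangle|\leq\|M\|\sum_i\|U_i\|^2$ for any vectors $U_i$ in a Hilbert space. By \eqref{eq:riemann}, the main term is thus at most
\[
\frac1H\sum_{i=1}^H\int_0^\infty\E_x\Big(\|M_{t,x}\|\,W(x+i)\,1_{t/s(x+i)\in\mathcal T}\Big)\frac{dt}t+o_Y(1)
\]
in absolute value. The last two factors inside $\E_x$ depend only on $x$ modulo $\prod_{r\in\cR}r$, so Lemma \ref{lem:trace} allows us to replace $\|M_{t,x}\|$ by $O_K(\sqrt L/\log P)$. Since $\int_{\mathcal T}dt/t\ll_K\log P$ and $W$ has mean $1$, we conclude that
\[
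\frac{|\Sigma|}L\leq O\Big(\frac1{\log K}\Big)+O_K\Big(\frac1{\sqrt L}\Big)+o_Y(1).
\]
The left-hand side does not involve $K$. We finish by letting $Y$, $z$ and $K$ tend to infinity in this order.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Transference}\label{sec:trans}

Our next aim is to turn $B$ into a function on a finite $p$-adic graph. Let $w\geq\max\{h,2\}$ be an integer, and let $\cZ:=\prod_{p\leq w}\Z_p$, with Haar probability measure $|\cdot|$. We embed $\Z$ in $\cZ$ diagonally.

\begin{definition}[Admissible pair]
A pair $(\Xi,\Xi')$ of non-empty compact open subsets of $\cZ$ is \textit{admissible} if there is a $w$-smooth $D\in\N$ with
\[
\Xi\subseteq D\cZ\qquad\text{and}\qquad\Xi'-\Xi\subseteq hD\cZ^\times.
\]
In this case, let $g_{\Xi,\Xi'}$ be the probability density of $h\xi/(\xi'-\xi)\in\cZ$, where $\xi\in\Xi$ and $\xi'\in\Xi'$ are independent and uniform.
\end{definition}

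This density can be described explicitly. The map $(m,\nu)\mapsto(Dm\nu,Dm(\nu+h))$ is injective on $\cZ^\times\times\cZ$, divides Haar measure by $hD^2$, and has $\Xi\times\Xi'$ in its image. If $E$ is the preimage of $\Xi\times\Xi'$, then $E$ is compact open, and
\begin{equation}\label{eq:E}
|E|=hD^2|\Xi||\Xi'|,\qquad g_{\Xi,\Xi'}(\nu)=\frac{|\{m:(m,\nu)\in E\}|}{|E|}.
\end{equation}
We always use this locally constant version of $g_{\Xi,\Xi'}$.

\begin{proposition}\label{prop:trans}
Let $V$ be a finite set. For each $v\in V$, let $i_v\geq0$ be an integer and let $\Xi_v\subseteq\cZ$ be non-empty and compact open. Let $N$ be large in terms of $h,w$ and these data. Then there is a random function $f:V\to[0,1]$ such that $\E f(v)=\mu(B)$ for every $v$, and
\[
\E f(v)f(v')\ll\frac{\Delta^2}N\sum_{n\leq N}g_{\Xi_v,\Xi_{v'}}(n)\,\Phi\Big(\frac{n+h}n\Big)+\frac\Delta w
\]
whenever $\Delta:=i_{v'}-i_v\geq1$ and $(\Xi_v,\Xi_{v'})$ is admissible. The implied constant is absolute.
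\end{proposition}

We first pass from prime shifts to all shifts in a reduced residue class.

\begin{lemma}\label{lem:integers}
Suppose that every prime $p\leq w$ divides $Q$, and that $\gcd(u,Q)=1$. Then, with an absolute implied constant,
\[
\frac1L\sum_{\substack{z^3<m\leq P\\m\equiv u\Mod Q}}\frac{C_m}{m\log m}=\frac{C_1}Q+O\Big(\frac1{wQ^2}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Put
\[
\vartheta(m):=1_{m\equiv u\Mod Q}\Big(\frac{\varphi(Q)}Q1_{m\text{ prime}}\log m-1\Big).
\]
By Proposition \ref{prop:dec} and Mertens' theorem in progressions, it suffices to show that
\begin{equation}\label{eq:theta}
\sum_{z^3<m\leq P}\frac{\vartheta(m)C_m}{m\log m}\ll\frac L{wQ^2}
\end{equation}
for large $z$ and $Y$. For $t\geq t_0(Q)$, we have the standard estimate
\begin{equation}\label{eq:vin}
\sup_\alpha\bigg|\sum_{m\leq t}\vartheta(m)e(\alpha m)\bigg|\leq\frac{2t}{wQ}.
\end{equation}
Indeed, Vinogradov's bound disposes of the minor arcs, and the Siegel--Walfisz theorem evaluates the sum on the major arcs (see \cite[Chapters 22, 25, 26]{Dav}). When $Q\alpha$ is near a reduced fraction $c/q$, the main terms cancel if $q=1$. For $q>1$, the main term has modulus at most $t/Q$ times
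\[
\frac{\varphi(Q)}{\varphi(Qq)}\bigg|\sum_{\substack{n\Mod q\\\gcd(Qn+u,q)=1}}e\Big(\frac{cn}q\Big)\bigg|.
\]
This vanishes if $\gcd(q,Q)>1$, and is at most $1/\varphi(q)\leq1/w$ otherwise.

For finitely supported sequences of scalars $c_m$ and vectors $U_n,U_n'$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\bigg|\sum_{m,n}c_m\langle U_n,U'_{n+hm}\rangle\bigg|\leq\sup_\alpha\bigg|\sum_mc_me(\alpha m)\bigg|\Big(\sum_n\|U_n\|^2\Big)^{1/2}\Big(\sum_n\|U_n'\|^2\Big)^{1/2}.
\end{equation}
Consider the part of \eqref{eq:theta} with $t<m\leq\min\{2t,P\}$, and expand $C_m$. Each of $n$ and $n+hm$ lies in a fixed class modulo $Q$, and so takes $O(tY/Q)$ values. The weight $\psi(n/(mY))/(nm\log m)$ is $O(1/(t^2Y\log t))$, and its derivative in $m$ is $O(1/(t^3Y\log t))$. By partial summation in $m$, together with \eqref{eq:vin} and \eqref{eq:parseval}, this part is
\[
\ll\frac t{wQ}\cdot\frac1{t^2Y\log t}\cdot\frac{tY}Q=\frac1{wQ^2\log t}.
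\]
Summing over dyadic ranges proves \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Let $z$ be large in terms of the data, let $N$ be large in terms of $z$, and put $Y_0:=N/(4h)$. Choose $t\in[z^3,P]$ with density proportional to $1/(t\log t)$; the normalizing integral is asymptotic to $L$. Then choose a real number $x_0$ uniformly from $[tY_0,2tY_0]$, and independently choose $\zeta\in X$ according to $\mu$. Define $f(v)$ to be the average of $F_x(\zeta)$ over the integers
\[
x\in\Xi_v\cap[x_0+2i_vt,\ x_0+(2i_v+1)t].
\]
There are at least $|\Xi_v|t/2$ such integers, and $\E f(v)=\mu(B)$.

Fix $v,v'$ as in the statement. If $x$ occurs in $f(v)$ and $y$ occurs in $f(v')$, then
\[
tY_0\leq x\leq3tY_0,\qquad\Delta t\leq y-x\leq3\Delta t.
\]
For given $x,y,t$, this happens with probability at most $1/Y_0\leq3(y-x)/(\Delta x)$. By admissibility, we can write $x=Dn$ and $y-x=hDm$ with $m,n\in\N$ and $(m,n/m)\in E$. Then $y/x=(n+hm)/n$ and $\log t\asymp\log m$. Moreover, $n/(mY)\in[1/3,3]$ for $Y:=N/(4\Delta)$. Integrating over $t\geq(y-x)/(3\Delta)$, we find that the coefficient of $\Phi(y/x)$ in $\E f(v)f(v')$ is
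\[
\ll\frac1{L|\Xi_v||\Xi_{v'}|}\cdot\frac{y-x}{\Delta x}\cdot\frac{\Delta^2}{(y-x)^2\log m}=\frac\Delta{L|E|\,nm\log m},
\]
where we used \eqref{eq:E}.

The ratio $m/t$ is bounded above and below in terms of the data, so the values of $m$ outside $(z^3,P]$ contribute $o(1)$. As $\Phi\geq0$, it follows that
\[
\E f(v)f(v')\ll\frac\Delta{L|E|}\sum_{z^3<m\leq P}\frac1{m\log m}\sum_{n\,:\,(m,n/m)\in E}\frac1n\,\psi\Big(\frac n{mY}\Big)\Phi\Big(\frac{n+hm}n\Big)+o(1).
\]
For a suitable $w$-smooth $Q$ divisible by all primes $p\leq w$, the set $E$ is a union of $|E|Q^2$ classes $(u,n_0)$ modulo $Q$, each with $\gcd(u,Q)=1$. We apply Lemma \ref{lem:integers} to each class. By \eqref{eq:E}, the right-hand side becomes
\[
\Delta\sum_n\frac{g_{\Xi_v,\Xi_{v'}}(n)}n\,\psi\Big(\frac nY\Big)\Phi\Big(\frac{n+h}n\Big)+O\Big(\frac\Delta w\Big)+o(1).
\]
Finally, $\psi(n/Y)/n\leq(16\Delta/N)1_{n\leq N}$. For $z$ and then $N$ large enough, the term $o(1)$ is at most $1/w$ for all pairs $v,v'$ and all $\Phi$.
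\end{proof}

\section{Proof of Theorem \ref{thm:main}: Products of complete graphs}\label{sec:prod}

This section is purely combinatorial, and its implied constants are absolute. Let $C_1$ be a large absolute constant, let $k$ be sufficiently large, and put
\[
\eta:=\frac{\log\log k}{\log k},\qquad m:=\Big\lceil\frac k{\log^2k}\Big\rceil,\qquad\Lambda:=(1+C_1\eta)k.
\]
Let $(\Omega_j)_{j\in\cJ}$ be finitely many finite sets of sizes $m_j\geq m$, and let $\Omega:=\prod_j\Omega_j$. For $R\in\N$, consider the graph on
\[
V:=\{0,\ldots,R-1\}^{\cJ}\times\Omega
\]
in which $(\beta,y)$ and $(\beta',y')$ are adjacent if $(\beta_j,y_j)\neq(\beta_j',y_j')$ for every $j$. We refer to $\{\beta\}\times\Omega$ as the \textit{box} $\beta$.

Put $t_j:=\lceil\Lambda/(2m_j)\rceil$ if $m_j<\Lambda$, and $t_j:=0$ otherwise. Two boxes, possibly equal, are \textit{close} if
\[
\beta'-\beta=t\mathbf e_j+t'\mathbf e_{j'}\qquad\text{for some }j,j'\in\cJ\text{ and integers }|t|\leq t_j,\ |t'|\leq t_{j'},
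\]
where the $\mathbf e_j$ are the standard basis vectors. Given $f:V\to[0,1]$, let $E_f(\beta,\beta')$ be the average of $f(v)f(v')$ over adjacent pairs with $v$ in the box $\beta$ and $v'$ in the box $\beta'$.

\begin{proposition}\label{prop:pack}
If $R$ is large in terms of $k$ and $|\cJ|$, then every $f:V\to[0,1]$ satisfies
\[
\frac1{|V|}\sum_{v\in V}f(v)\leq\frac{1-\eta}k+\frac{k\log^2k}{R^{|\cJ|}}\sum_{\beta,\beta'\textnormal{ close}}E_f(\beta,\beta').
\]
\end{proposition}

Large independent sets in powers of a complete graph are essentially determined by one coordinate. This was proved by Alon, Dinur, Friedgut and Sudakov \cite{ADFS}, and refined by Ghandehari and Hatami \cite{GH} and by Brakensiek \cite{Bra}. We need a version for weighted sets that are only nearly independent. We obtain it from the spectral method of \cite{ADFS} and an entropy argument in the spirit of \cite{IMR}.

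Let $\alpha_\beta$ be the mean of $f$ on the box $\beta$, and call the box \textit{heavy} if $\alpha_\beta\geq1/(k\log k)$. For a heavy box, normalize $f(\beta,\cdot)$ to a probability distribution on $\Omega$. Let $\theta_{\beta,j}$ be its marginal on $\Omega_j$, and put $u_{\beta,j}:=\theta_{\beta,j}-1/m_j$. We give $\mathbb R^{\Omega_j}$ the Euclidean inner product, so that $\|u_{\beta,j}\|\leq1$.

\begin{lemma}\label{lem:spectral}
For heavy boxes $\beta$ and $\beta'$, we have
\[
\frac{E_f(\beta,\beta')}{\alpha_\beta\alpha_{\beta'}}=1-\sum_{j\,:\,\beta_j=\beta_j'}\frac{m_j}{m_j-1}\langle u_{\beta,j},u_{\beta',j}\rangle+O\Big(\frac1{\log k}\Big).
\]
\end{lemma}

\begin{proof}
The operator on $L^2(\Omega)$ that defines $E_f(\beta,\beta')$ is a tensor product. Its $j$-th factor fixes constants. It multiplies functions of mean zero by $-1/(m_j-1)$ if $\beta_j=\beta_j'$, and by $0$ otherwise.

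Decompose $f(\beta,\cdot)$ and $f(\beta',\cdot)$ into orthogonal components indexed by $S\subseteq\cJ$, where the component $S$ depends only on the coordinates in $S$ and has mean zero in each. The components of $f(\beta,\cdot)$ with $|S|\leq1$ are $\alpha_\beta$ and $\alpha_\beta m_ju_{\beta,j}(y_j)$, and these give the main terms. Since $0\leq f\leq1$, the components with $|S|\geq2$ contribute at most $(m-1)^{-2}\sqrt{\alpha_\beta\alpha_{\beta'}}$ in absolute value. For heavy boxes, this is $O(\alpha_\beta\alpha_{\beta'}k^{-1}\log^5k)$.
\end{proof}

\begin{lemma}\label{lem:dictator}
Suppose that $\beta$ is heavy and $E_f(\beta,\beta)<\alpha_\beta^2/\log k$. Then there is $j(\beta)\in\cJ$ such that
\[
\alpha_\beta\leq\frac{1+O(\eta)}{m_{j(\beta)}}\qquad\text{and}\qquad\sum_{j\neq j(\beta)}\|u_{\beta,j}\|^2\ll\eta.
\]
\end{lemma}

\begin{proof}
We omit the subscript $\beta$. Lemma \ref{lem:spectral} gives $\sum_j\|u_j\|^2\geq1-O(\eta)$. Our distribution has density at most $1/\alpha$ with respect to the uniform one, so subadditivity of entropy gives
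\begin{equation}\label{eq:entropy}
\sum_j\sum_{c\in\Omega_j}\Big(\theta_j(c)\log(m_j\theta_j(c))-\theta_j(c)+\frac1{m_j}\Big)\leq\log\frac1\alpha\leq(1+\eta)\log k.
\end{equation}
Each summand is at least $(\theta_j(c)^{1/2}-m_j^{-1/2})^2$, by the inequality $\log x\geq2-2x^{-1/2}$.

Put $\tau:=1/\log^2k$, and call $(j,c)$ \textit{large} if $\theta_j(c)>\tau$. For any other pair, $u_j(c)^2$ is at most $4\tau$ times the corresponding summand. These pairs therefore contribute $O(1/\log k)$ to $\sum_j\|u_j\|^2$. For a large pair, we have $0<u_j(c)\leq\theta_j(c)$, and the summand is at least $\theta_j(c)(\log(\tau m)-1)\geq(1-O(\eta))\theta_j(c)\log k$. Hence
\[
\sum_{\text{large}}\theta_j(c)^2\geq1-O(\eta)\qquad\text{and}\qquad\sum_{\text{large}}\theta_j(c)\leq1+O(\eta).
\]
It follows that one pair $(j(\beta),c)$ has $\theta_{j(\beta)}(c)\geq1-O(\eta)$, and that the other large values sum to $O(\eta)$. This proves the second claim. The first holds because $f\leq1$ implies $\alpha\,\theta_j(c)\leq1/m_j$.
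\end{proof}

The proposition now comes from packing line segments.

\begin{proof}[Proof of Proposition \ref{prop:pack}]
The left-hand side is the average of the numbers $\alpha_\beta$. The boxes that are not heavy contribute at most $\eta/k$.

Call a heavy box $\beta$ \textit{rich} if $E_f(\beta,\beta')\geq\alpha_\beta\alpha_{\beta'}/\log k$ for some heavy box $\beta'$ close to $\beta$. In that case $\alpha_\beta\leq k(\log k)^2E_f(\beta,\beta')$, so the rich boxes are accounted for by the last term in the proposition.

Let $\mathcal D$ be the set of heavy boxes that are not rich. Lemma \ref{lem:dictator} applies to each $\beta\in\mathcal D$. Consider the segment
\[
S(\beta):=\{\beta+t\mathbf e_{j(\beta)}\,:\,|t|\leq t_{j(\beta)}\}\subseteq\Z^{\cJ}.
\]
Since $2t_j+1\geq\Lambda/m_j$, we have $\alpha_\beta\leq(1+O(\eta))|S(\beta)|/\Lambda$.

We claim that these segments are disjoint. Suppose that $S(\beta)$ meets $S(\beta')$ for distinct $\beta,\beta'\in\mathcal D$. Then the boxes are close. Moreover, either $j(\beta)\neq j(\beta')$, or $\beta$ and $\beta'$ differ in the coordinate $j(\beta)=j(\beta')$. In both cases, no index in the sum in Lemma \ref{lem:spectral} equals both $j(\beta)$ and $j(\beta')$. By Lemma \ref{lem:dictator} and the Cauchy--Schwarz inequality, that sum is $O(\sqrt\eta)$. Thus $E_f(\beta,\beta')\geq\alpha_\beta\alpha_{\beta'}/2$, contradicting the fact that $\beta$ is not rich.

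All the segments lie in a cube with $(R+2\max_jt_j)^{|\cJ|}\leq(1+\eta)R^{|\cJ|}$ points. Hence $\mathcal D$ contributes at most $(1+O(\eta))/\Lambda$, which is at most $(1-2\eta)/k$ if $C_1$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Lower bound}

It remains to realize the graph of Section \ref{sec:prod} inside $\cZ$. By symmetry, we may assume that $h:=b-d>0$. Part (i) for a large value of $k$ implies it for all smaller values after enlarging $C$, so we also assume that $k$ is large in terms of $a,b,d$. We keep the notation of Section \ref{sec:prod}, and take
\[
w:=k^8,\qquad\cJ:=\{0\}\cup\{p\leq w\text{ prime}:p\nmid a\},\qquad\Omega_0:=\{0,\ldots,m-1\}.
\]
For a prime $p\in\cJ$, put $e_p:=v_p(h)$ and $l_p:=\lceil m/\varphi(p^{e_p+1})\rceil$, and let
\[
\Omega_p:=\{0,\ldots,l_p-1\}\times(\Z/p^{e_p+1}\Z)^\times.
\]
Fix $R$ as in Proposition \ref{prop:pack}. To a vertex $v=(\beta,y)$, we attach the integer $i_v:=\beta_0m+y_0$ and the set $\Xi_v:=\prod_{p\leq w}\Xi_{v,p}$, where
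\[
\Xi_{v,p}:=\begin{cases}
p^{e_p+\beta_pl_p+t}(c+p^{e_p+1}\Z_p)&\text{if }p\nmid a\text{ and }y_p=(t,c),\\
p^{v_p(a)i_v}\Z_p^\times&\text{if }p\mid\gcd(a,b),\\
p^{v_p(a)(Rm-i_v)}\Z_p^\times&\text{if }p\mid\gcd(a,d).
\end{cases}
\]
Adjacent vertices have different values of $i_v$. We orient each edge $(v,v')$ so that $\Delta:=i_{v'}-i_v\geq1$.

\begin{lemma}\label{lem:local}
For every edge $(v,v')$, the pair $(\Xi_v,\Xi_{v'})$ is admissible, and $g_{\Xi_v,\Xi_{v'}}$ is supported on $d+a\cZ$. The average of $g_{\Xi_v,\Xi_{v'}}$ over the edges between two close boxes is everywhere at most $A^\Lambda\exp(O(k/\log k))$.
\end{lemma}

\begin{proof}
Both admissibility and the density can be computed one prime at a time. Let $\xi\in\Xi_{v,p}$ and $\xi'\in\Xi_{v',p}$ be independent and uniform. Put $r:=\xi'/\xi$ and
\[
\nu:=\frac{h\xi}{\xi'-\xi}=\frac h{r-1}.
\]

Suppose that $p\nmid a$. Then $r$ is uniform on a non-trivial coset of $1+p^{e_p+1}\Z_p$ in $\mathbb Q_p^\times$. The valuations $\sigma:=v_p(r)$ and $\tau:=v_p(r-1)$ are constant on this coset, and $\min\{\sigma,0\}\leq\tau\leq e_p$. Hence $v_p(\xi'-\xi)-e_p$ is constant and at most $v_p(\xi)$. It is non-negative since $\xi,\xi'\in p^{e_p}\Z_p$, so we may take it as $v_p(D)$. The coset is a ball of measure $p^{-\sigma-e_p-1}$, on which $r\mapsto\nu$ multiplies $p$-adic distances by $p^{2\tau-e_p}$. The density of $\nu$ is therefore at most
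\begin{equation}\label{eq:localdens}
p^{\sigma-2\tau+2e_p+1}\leq p^{|\sigma|+2e_p+1}.
\end{equation}

Suppose that $p\mid a$, so that $p\nmid h$. Now $v_p(\xi)\neq v_p(\xi')$, and we take the smaller of the two as $v_p(D)$. If $p\mid b$, then $\nu+h=hr/(r-1)$ is uniform on $p^{v_p(a)\Delta}\Z_p^\times$. If $p\mid d$, then $\nu$ itself is uniform on this set. In either case $\nu\equiv d\Mod{p^{v_p(a)}}$. This proves the first assertion. It also shows that the primes dividing $a$ together contribute a factor of at most $a^{\Delta+1}$ to the density.

Now take a uniformly random edge between close boxes $\beta$ and $\beta+\gamma$. Its coordinates are independent. We condition on the coordinate $0$, which determines the orientation and gives $\Delta\leq(|\gamma_0|+1)m$. For a prime $p>m$, we have $e_p=0$ and $l_p=1$. If in addition $\gamma_p=0$, then after averaging over the edge, $r$ is uniform on the units that are not $1$ modulo $p$. The averaged density at $p$ is then at most $p/(p-2)$.

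At all other primes in $\cJ$, we use \eqref{eq:localdens} with $|\sigma|\leq(|\gamma_p|+1)l_p$. Recall that $\gamma$ has at most two non-zero coordinates. With $c_0:=m\log a$ and $c_p:=l_p\log p$, the averaged density is at most
\[
\exp\Big(\sum_{j\in\cJ}c_j|\gamma_j|\Big)\cdot a^{m+1}h^2w^4\prod_{p\leq m}p^{m/(p-1)+2}\prod_{m<p\leq w}\frac p{p-2}.
\]
By the estimates of Chebyshev and Mertens, the factors after the first multiply to $\exp(O(m\log m))=\exp(O(k/\log k))$.

Finally, $c_j\ll m$ and $c_j\leq m_j\log A$ for every $j$. The latter is clear for $j=0$. For a prime, we have $c_p/m_p=(\log p)/\varphi(p^{e_p+1})$, which is at most $\log A$ by definition if $a=1$, and at most $\log2\leq\log A$ if $a\geq2$. Thus $c_jt_j\leq\frac12\Lambda\log A+O(m)$. Since the boxes are close, $\sum_jc_j|\gamma_j|\leq\Lambda\log A+O(m)$.
\end{proof}

All the ingredients are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
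Let $N$ be large in terms of $a,b,d,k$, and put
\[
S:=\frac1N\sum_{\substack{n\leq N\\n\equiv d\Mod a}}\Phi\Big(\frac{n+h}n\Big).
\]
Let $f$ be the random function given by Proposition \ref{prop:trans}. An edge between close boxes has $\Delta\leq(2t_0+1)m\leq3k$. By Lemma \ref{lem:local}, any two close boxes therefore satisfy
\[
\E\,E_f(\beta,\beta')\ll k^2A^\Lambda e^{O(k/\log k)}S+k^{-7}.
\]
As $m_p\geq p-1$, only $O(k)$ of the numbers $t_j$ are non-zero, and each is $O(\log^2k)$. So every box is close to at most $k^3$ boxes. Taking expectations in Proposition \ref{prop:pack} and using $\E f(v)\geq1/k$, we obtain
\[
\frac\eta k\ll k^4(\log k)^2\Big(k^2A^\Lambda e^{O(k/\log k)}S+k^{-7}\Big).
\]
The term $k^{-7}$ is negligible for large $k$, and hence $S\geq A^{-k-O(\eta k)}$.

We apply this with $aN+d$ in place of $N$, and write the summation variable as $an+d$. Up to $O(1)$ terms, the sum defining $S$ becomes $\sum_{n\leq N}\mu(T_{an+b}^{-1}B\cap T_{an+d}^{-1}B)$. This proves part (i). Since each term of the last sum is at most $1_{\mathcal N(B)}(n)$, the final assertion of the theorem follows from (i) and (ii).
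\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:color}]
Let $\N$ act on $\{1,\ldots,k\}^{\N}$ by $(T_nx)(m):=x(mn)$. By the Markov--Kakutani theorem, the orbit closure of $\chi$ carries an invariant probability measure $\mu$. For some color $i$, the set $B:=\{x:x(1)=i\}$ has measure at least $1/k$. If the open set $T_{an+b}^{-1}B\cap T_{an+d}^{-1}B$ has positive measure, then it contains some $T_m\chi$, so $m(an+b)$ and $m(an+d)$ both have color $i$. Thus $\mathcal N(B)\subseteq\mathcal N(\chi)$, which gives the lower bound.

For the upper bound, we use the notation of Section \ref{sec:upper}. Color $n$ by the class of $(v_p(n),n/p^{v_p(n)})$ in $\Z/J\Z\times(\Z/p^{e+1}\Z)^\times$ if $a=1$, and by $\lfloor\lambda(n)\rfloor$ modulo $k$ if $a\geq2$. Every $n\in\mathcal N(\chi)$ satisfies the divisibility condition found there, so $\overline d(\mathcal N(\chi))\leq k^CA^{-k}$.
\end{proof}

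\begin{proof}[Proof of Corollary \ref{cor:dio}]
Let $T_n$ act on $(\mathbb S^1)^r$ as multiplication by $(f_1(n),\ldots,f_r(n))$, and let $B$ be a product of open arcs of length $\varepsilon$. Every $n\in\mathcal N(B)$ satisfies the required inequality, and Theorem \ref{thm:main} applies with $k=\lceil(2\pi/\varepsilon)^r\rceil$.
\end{proof}

\begin{thebibliography}{DLMS23}

\bibitem[ADFS04]{ADFS} N. Alon, I. Dinur, E. Friedgut and B. Sudakov, \emph{Graph products, Fourier analysis and spectral techniques}, Geom. Funct. Anal. 14 (2004), 913--940.

\bibitem[Bra17]{Bra} J. Brakensiek, \emph{Vertex isoperimetry and independent set stability for tensor powers of cliques}, arXiv:1702.04432.

\bibitem[CMT25]{CMT} D. Charamaras, A. Mountakis and K. Tsinas, \emph{On multiplicative recurrence along linear patterns}, J. Lond. Math. Soc. (2) 112 (2025), e70292.

\bibitem[Dav00]{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

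\bibitem[DLMS23]{DLMS} S. Donoso, A. N. Le, J. Moreira and W. Sun, \emph{Additive averages of multiplicative correlation sequences and applications}, J. Anal. Math. 149 (2023), 719--761.

\bibitem[GH06]{GH} M. Ghandehari and H. Hatami, \emph{Fourier analysis and large independent sets in powers of complete graphs}, arXiv:math/0612377.

\bibitem[HB87]{HB} D. R. Heath-Brown, \emph{Consecutive almost-primes}, J. Indian Math. Soc. 52 (1987), 39--49.

\bibitem[HR21]{HR} H. A. Helfgott and M. Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.

\bibitem[IMR14]{IMR} R. Impagliazzo, C. Moore and A. Russell, \emph{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. 28 (2014), 173--176.

\bibitem[KM18]{KM} O. Klurman and A. P. Mangerel, \emph{Rigidity theorems for multiplicative functions}, Math. Ann. 372 (2018), 651--697.

\bibitem[Leu26]{Leung} S.-K. Leung, \emph{Value distribution of multiplicative functions along linear fractional sequences}, arXiv:2608.27418.

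\bibitem[LT24]{LT} S.-K. Leung and C. T\'afula, \emph{Multiplicative recurrence of M\"obius transformations}, arXiv:2409.12936.

\bibitem[Ope26]{OAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Pil23]{Pil} C. Pilatte, \emph{Improved bounds for the two-point logarithmic Chowla conjecture}, arXiv:2310.19357.

\bibitem[Tao16]{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\end{thebibliography}

\end{document}
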